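# Computing the maximal subgroups of a permutation group with polynomial delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that decides whether a subgroup of a permutation group is maximal, when both groups are given by generators. We also list the maximal subgroups of a permutation group, or their conjugacy classes, with polynomial delay, and we count them in polynomial time. The composition factors are unrestricted, and no library of maximal subgroups of simple groups is needed. The main work concerns classical groups, where the running time has to be polynomial in the number of vectors in the natural module.

This supplies the group-theoretic subroutine assumed by the algorithm of Donoven, Mitchell, and Wilson for maximal subsemigroups. For Rees 0-matrix semigroups over permutation groups, we deduce that maximality can be tested in polynomial time. In contrast, their maximal subsemigroups cannot be listed in output-polynomial time unless P = NP.

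## 1. Introduction

A subgroup of a group, or a subsemigroup of a semigroup, is *maximal* if it is maximal under inclusion among the proper ones. All groups and semigroups in this paper are finite, and maps act on the right. Permutation groups are specified by generators, so their orders can be exponential in the size of the input. So can their numbers of maximal subgroups: the group generated by $n/2$ disjoint transpositions has $2^{n/2}-1$, all normal. A listing algorithm has *polynomial delay* if the time before the first output, between consecutive outputs, and after the last output is polynomial in the size of the input.

Building on Graham, Graham, and Rhodes [9], Donoven, Mitchell, and Wilson [6] compute the maximal subsemigroups of a semigroup from its Green's structure and the maximal subgroups of its group $\mathscr H$-classes. For the latter they rely on the algorithms of Eick and Hulpke [7] and Cannon and Holt [5]. These use the theory of Aschbacher and Scott [3] and Kovács [15] to reduce to almost simple groups, whose maximal subgroups must be supplied separately. Holt and Roney-Dougal [11] construct the geometric maximal subgroups of classical groups in polynomial time. The remaining maximal subgroups of classical and alternating groups are not classified in general. We know of no earlier polynomial bound for arbitrary permutation groups, even for testing the maximality of one subgroup.

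The purpose of this paper is to prove the following theorem.

**Theorem 1.1.** *There are deterministic algorithms which, given $G\le S_n$:*

*(a) decide in polynomial time whether a given subgroup of $G$ is maximal;*

*(b) list the maximal subgroups of $G$, or one from each conjugacy class, without repetition and with polynomial delay;*

*(c) compute in polynomial time the number of maximal subgroups of $G$, and the number of their conjugacy classes.*

For semigroups, testing and listing behave differently.

**Theorem 1.2.** *Let $R=\mathscr M^0[I,G,\Lambda;P]$ be a regular Rees 0-matrix semigroup, specified by $P$ and generators for $G\le S_n$.*

*(a) Whether given elements generate a maximal subsemigroup of $R$ can be decided in polynomial time.*

*(b) If the subsemigroup generated by the idempotents has only trivial subgroups, for example if $R$ is inverse, then the maximal subsemigroups can be listed with polynomial delay.*

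*(c) It is NP-complete to decide whether $R$ has a maximal subsemigroup meeting every $\mathscr H$-class, even when $G=S_n$ and $|\Lambda|=4$. Unless P = NP, no algorithm lists the maximal subsemigroups of every $R$ in time polynomial in the size of the input and the number of outputs.*

Section 2 treats classical groups and contains the main new arguments. Section 3 completes the almost simple case, and Section 4 proves Theorem 1.1. Theorem 1.2 is proved in Section 5. The rest of this section collects background results, several of which depend on the classification of finite simple groups. A simple group always means a non-abelian one.

**Proposition 1.3.** *The following can be done deterministically in polynomial time for $G\le S_n$.*

*(a) [24] Test membership, and compute orders, presentations, minimal blocks, normal closures, derived series, intersections with normal subgroups, kernels and preimages of homomorphisms, canonical coset representatives, and subgroups of polynomial index defined by a membership test.*

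*(b) [13, 20, 22] In any quotient of $G$, compute a chief series, the soluble radical, the socle and its simple factors, and centralisers of normal subgroups. Represent each non-abelian composition factor faithfully on at most $n$ points.*

*(c) [12] If $G$ is simple and $|G|>n^c$, where $c$ is a suitable absolute constant, construct the natural representation of $G$. In this case $G$ is alternating of degree at most $n$, or classical on a space with at most $n^c$ vectors.*

*Moreover [22], the composition factors of a module over $\mathbb F_q$ can be found in time polynomial in $q$, the dimension, and the number of generators.*

Every simple group $T$ is 2-generated. The group $\operatorname{Out}(T)$ has order $O(\log|T|)$ and a subnormal series with at most five factors, all cyclic. We identify $T$ with $\operatorname{Inn}(T)$.

**Proposition 1.4.** *If $T\le X\le\operatorname{Aut}(T)$ and $L$ is maximal in $X$, then $L$ is generated by six elements [4], and $L\cap T\ne1$ [19].*

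Call a simple group $T\le S_n$ *small* if $|T|\le n^{c'}$. By Proposition 1.3(c), we can choose the constant $c'$ so that every other simple group is alternating of degree at least $d_0$, or classical of dimension at least $d_0$. Here $d_0$ is a sufficiently large absolute constant.

**Lemma 1.5.** *Given simple groups $T,T'\le S_n$, in polynomial time we can find two generators of $T$, list the isomorphisms $T\to T'$ modulo inner automorphisms, and represent $\operatorname{Aut}(T)$ as a permutation group in which any given automorphism can be located.*

*In time polynomial in $n$, we can construct a list of permutation groups that includes every simple subgroup of $S_n$, up to isomorphism, and every quasisimple group of order at most $n$ with cyclic centre.*

*Proof.* If $T$ is small, search through pairs of elements. Otherwise use the natural representation and its standard generators [23]. The automorphism group is then a symmetric group, or the projective group of semisimilarities, extended by a duality in the linear case [14, Theorem 2.1.4]. It acts on the natural points, on the singular points, or on the points and hyperplanes, and $T$ has at most two orbits. A permutation inducing a given automorphism is determined by the image of one point in each orbit, so it can be found by search.

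For the last assertion, use Proposition 1.3(c), the classification, and the standard generators of the groups of Lie type. Central extensions of $T$ by $\mathbb Z/k$ are obtained by solving the linear equations for 2-cocycles. The number of cohomology classes is at most the order of the Schur multiplier, and hence at most $|T|$. ∎

## 2. Classical groups

In this section, we test and list the maximal subgroups of an almost simple classical group of large dimension.

Let $F$ be a finite field of characteristic $p$, let $V=F^d$ with $d\ge d_0$, and put $n=|V|$. Throughout the section, *polynomial* means polynomial in $n$. We may therefore search through tuples of boundedly many vectors, but not through all subspaces or all matrices.

Let $\kappa$ be the zero form, or a non-degenerate alternating, hermitian, or quadratic form on $V$. Let $I$ be its isometry group, $\Omega=\Omega(V)=I'$, $\Gamma$ its group of semisimilarities, and $Z$ the group of scalars. Put $\Sigma=\Gamma$, unless $\kappa=0$, when $\Sigma$ is $\Gamma$ extended by the inverse-transpose map $\iota$. Then $\Sigma/Z=\operatorname{Aut}(\Omega Z/Z)$ and $|\Sigma:\Omega|\le n$. We regard $\Sigma$ as a permutation group on the vectors of $V$ and its dual.

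Fix $X$ with $\Omega Z\le X\le\Sigma$. A *supplement* is a proper subgroup $H$ of $X$ with $Z\le H$ and $H\Omega=X$. We wish to find the maximal supplements.

We write $[V,g]$ for the image of $g-1$. We will often use the fact that a classical group $\Omega(W)$ of dimension at least 13 is quasisimple, is irreducible on $W$, and is generated by its long root elements. These elements satisfy $\dim[W,g]\le2$.

### 2.1 The types of maximal subgroups

A *figure* is a set of proper non-zero subspaces of $V$ consisting of one of the following:

- (F1) one totally singular subspace, or, if $\kappa$ is quadratic and $p=2$, one non-singular 1-space;
- (F2) two subspaces $U<U'$, where $\kappa=0$;
- (F3) the summands of an orthogonal direct decomposition of $V$;
- (F4) two complementary totally singular subspaces, where $\kappa\ne0$.

A *core* is a non-scalar subgroup $Y\le I$ with $|\operatorname{End}_{FY}(V)|\le n$ that is quasisimple or short. Here a group $Y$ is *short* if it has a generating sequence of length $\ell$ with $|Y|^\ell\le n^{24}$. Such a sequence can be found by search when one exists.

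The group $\Sigma$ acts on cores by conjugation. It also acts on figures, with $\iota$ sending a subspace to its annihilator and a decomposition to the dual decomposition. We write $X_s$ for the stabiliser in $X$ of a figure or core $s$. No figure is fixed by $\Omega$.

**Proposition 2.1.** *Every maximal supplement is $X_s$, where $s$ has one of the following types.*

- (M1) *A figure with at most two members, each of dimension or codimension at most 12.*
- (M2) *An orthogonal decomposition into isometric summands of dimension at most 12.*
- (M3) *A figure whose members all have dimension and codimension at least 13.*
- (M4) *An absolutely irreducible core $Y=\Omega(W)$, where $W$ is a classical space over a subfield $E$ of $F$ and $V=W\otimes_EF$; or $Y=A_{d+1}$ or $A_{d+2}$ on its fully deleted permutation module.*
- (M5) *A core $Y=1\otimes\Omega(W)$, where $W$ is a classical space over a field $E\supseteq F$, $V=E^a\otimes_EW$, $\dim_EW\ge\max(13,a)$, and $\operatorname{End}_{FY}(V)=M_a(E)\otimes1$.*
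- (M6) *An irreducible short core $Y$ that is cyclic; or of symplectic type and order at most $d^3$; or a quotient of $S^t$, where $S$ is quasisimple with cyclic centre and $|S|^{t^2}\le n^{12}$.*

*Proof.* By Aschbacher's theorem [1], [14, Theorem 1.2.1], a maximal supplement $M$ lies in one of the classes $\mathcal C_1,\dots,\mathcal C_8$ described in [14, Chapter 4], or in the class $\mathcal S$.

Classes $\mathcal C_1$ and $\mathcal C_2$ give (M1)–(M3), and $\mathcal C_5$ and $\mathcal C_8$ give (M4). Class $\mathcal C_4$ gives (M5), with $E=F$ and $W$ a tensor factor of maximum dimension.

In $\mathcal C_3$, the space $V$ is a classical space $W$ over an extension $E$ of prime degree. If $\dim_EW\ge13$, we have (M5) with $a=1$. Otherwise $|E|$ is large and we have (M6). If $\dim_EW=1$, which occurs only in the linear and unitary cases, take $Y=I\cap E^\times$. In the remaining cases take $Y=\Omega(W)$, which is quasisimple or a quotient of $\mathrm{SL}_2(E)^2$.

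In $\mathcal C_6$, the group $M$ normalises a group of symplectic type, that is, an extraspecial group or a central product of one with $C_4$. It has order at most $d^3$ and at most $2\log_2d+1$ generators, so it is short.

In $\mathcal C_7$, we have $d=m^t$, and $M$ normalises a central product $Y$ of $t$ copies of a quasisimple classical group $S$ of dimension $m$. Since $t^2m^2\le5m^t$, we have $|S|^{t^2}\le n^5$. The group $Y$ has $2t$ generators, so it is short.

In $\mathcal S$, the group $M$ normalises an absolutely irreducible quasisimple group $Y$. Liebeck's theorem [17], [14, Theorem 5.2.4], says that either $Y$ is one of the alternating groups in (M4), or $|M/Z|<n^3$. The latter gives (M6) with $t=1$.

In every case $M$ fixes $s$ and $\Omega$ does not. Hence $M=X_s$. ∎

We call $s$ *standard* if it has one of these types and $X_s$ is a maximal supplement. If $s=Y$ has type (M6), then
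$$|X_Y|\le|\Sigma:I|\,|\operatorname{End}_{FY}(V)|\,|\operatorname{Aut}(Y)|\le n^{26}.\tag{1}$$
Similarly, $|X_Y:Y|\le n^3$ in types (M4) and (M5), since $|\operatorname{Out}(Y)|\le n$.

### 2.2 Computing with figures and cores

**Lemma 2.2.** *Given figures or cores $s,s'$, in polynomial time we can compute $X_s$ and decide whether $s$ and $s'$ are $X$-conjugate.*

*Proof.* It suffices to find the set of elements of $\Sigma$ that map $s$ to $s'$, since its intersection with $X$ can be computed using the small quotient $\Sigma/\Omega$. By running through a transversal of $I$ in $\Sigma$, we need only find the elements of $I$ with this property.

Suppose that $s$ and $s'$ are figures of the same kind. Choose a basis of $V$ that runs through the members of $s$ in turn. Consider an isometry defined on the span of an initial segment of this basis. By Witt's lemma, it extends to an element of $I$ mapping $s$ to $s'$ precisely when it respects a matching of the members of $s$ with isometric members of $s'$. This condition is easy to test. Trying all $n$ images for each successive basis vector yields an element mapping $s$ to $s'$, if there is one. When $s'=s$, it yields a strong generating set for $I_s$.

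Suppose that $s=Y$ and $s'=Y'$ are cores of the same order. If $Y$ is short, list all isomorphisms $\phi:Y\to Y'$. If $Y$ is quasisimple, list them modulo inner automorphisms using Lemma 1.5. For this, note that an isomorphism of the simple quotients determines the images of two generators of $Y$ up to $Z(Y')$, and $|Z(Y')|\le n$.

For each $\phi$, solve the linear equations $yg=g(y\phi)$, where $y$ runs over generators of $Y$. If there is an invertible solution, then the number of solutions is $|\operatorname{End}_{FY}(V)|\le n$. So we can test all solutions for membership of $I$. The required set is the union of the resulting cosets $gY'$. ∎

**Lemma 2.3.** *In polynomial time we can construct a list of figures and cores that meets the $I$-orbit of every standard $s$.*

*Proof.* A figure is determined up to $I$ by its kind and the isometry types of its members. There are at most $2^{O(d)}$ possibilities, and each can be written down from a standard basis.

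Every standard core $Y$ is the image of a permutation group $\hat Y$ of polynomial degree, acting on $V\cong U^a$, where $U$ is a composition factor of the permutation module of $\hat Y$ over $F$. For a classical group in (M4) or (M5), use the action on the vectors of $W$. Its permutation module maps onto $W\otimes_{\mathbb F_p}F$, and hence onto $U$. For the alternating groups, use the natural action. In (M6), use the regular action of the cyclic group, the group of symplectic type, or $S^t$.

By Lemma 1.5 and Proposition 1.3, we can construct all these groups $\hat Y$ and all such modules $U^a$ of dimension $d$. Retain the modules with at most $n$ endomorphisms.

The $\hat Y$-invariant forms on $U^a$ of the same kind as $\kappa$ are the solutions of linear equations over $\mathbb F_p$. If one is non-degenerate, then there are at most $n$ invariant sesquilinear forms. Two quadratic forms with the same polar form are equal when $p$ is odd, and differ by the square of a linear form when $p=2$. So there are at most $n^2$ forms to consider. For each one isometric to $\kappa$, use an isometry to transfer the action of $\hat Y$ to $V$, and retain the image if it is a core. ∎

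The next lemma will detect extension fields, tensor decompositions, and small overgroups, all in the same way.

**Lemma 2.4.** *Let $L=\langle h_1,\dots,h_{18}\rangle\le\Gamma$ be irreducible and contain $Z$, and let $D$ be a short abstract group. In polynomial time we can list the subgroups of $\mathrm{GL}(V)$ that are isomorphic to $D$ and normalised by $L$.*

*Proof.* Let $\theta:D\to\mathrm{GL}(V)$ be an embedding whose image is normalised by $L$. There are automorphisms $\rho_i$ of $D$ such that $h_i^{-1}\theta(x)h_i=\theta(x\rho_i)$ for all $x\in D$. Since $D$ is short, we may try every tuple $(\rho_1,\dots,\rho_{18})$.

Given the tuple, define operators on $B=V\otimes_{\mathbb F_p}\mathbb F_p[D]$ by
$$(v\otimes x)y=v\otimes xy\quad(y\in D),\qquad(v\otimes x)h_i=vh_i\otimes x\rho_i.$$
These do not depend on $\theta$, and $B$ has polynomial dimension. The surjection $v\otimes x\mapsto v\theta(x)$ intertwines them with the operators $\theta(y)$ and $h_i$ on $V$. Since $Z\le L$, the space $V$ is irreducible over $\mathbb F_p$ under the $h_i$ alone. Thus $V$ is isomorphic to a composition factor $B'$ of $B$.

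Compute the composition factors of $B$. For each factor $B'$, compute the isomorphisms $B'\to V$ that commute with the $h_i$. By Schur's lemma there are at most $n$. Transfer the action of $D$ along each of them, and retain the images with the required properties. The image of $\theta$ is among these. ∎

### 2.3 The overgroups of a supplement

A *witness* for a supplement $H$ is an element $g\in\Omega\setminus H$ with $\langle H,g\rangle\ne X$. A witness can be verified in polynomial time, and it proves that $H$ is not maximal. Put
$$\Delta=\{g\in\Omega:1\le\dim[V,g]\le24\}.$$
This set can be listed in polynomial time, because $g-1$ is a sum of at most 24 maps of rank one.

**Lemma 2.5.** *Suppose that $\Delta$ contains no witness for the supplement $H$.*

*(a) If $H\le M<X$, then $M\cap\Delta\subseteq H$.*

*(b) If $H$ fixes a figure with at most two members, then $H\cap\Delta\ne\varnothing$ and $|H|>n^{26}$. This applies whenever $H\cap\Gamma$ is reducible.*

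*Proof.* Part (a) holds since every element of $(M\cap\Omega)\setminus H$ is a witness.

The stabiliser in $\Omega$ of a figure with at most two members contains a classical group of dimension at least $d/3$, generated by elements of $\Delta$. Indeed, for a totally singular $k$-space with $\kappa\ne0$, use $\mathrm{SL}_k(F)$ or the group of a non-degenerate space of dimension $d-2k$. For a non-singular 1-space, use a non-degenerate $(d-2)$-space perpendicular to it. In the other cases, use the largest summand or the largest factor of the flag. By (a), this group lies in $H$. Its order is at least $|F|^{d^2/40}>n^{26}$.

Now suppose that $H\cap\Gamma$ is reducible, and let $U$ be a minimal invariant subspace. If $H\le\Gamma$, then either $U$ is non-degenerate and $H$ fixes $\{U,U^\perp\}$, or $\{U\}$ is a figure of kind (F1). If $h\in H\setminus\Gamma$, then $Uh$ is a maximal invariant subspace of $H\cap\Gamma$. So $U\le Uh$ or $V=U\oplus Uh$, and $H$ fixes the figure $\{U,Uh\}$. ∎

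The following proposition is the main result of this section.

**Proposition 2.6.** *Given a supplement $H$, in polynomial time we can either establish that $H$ is not maximal, or construct a list $\mathcal L(H)$ of figures and cores that contains every standard $s$ with $H\le X_s$.*

*Proof.* We stop whenever a witness is found. First test every element of $\Delta$. From now on, Lemma 2.5 applies. Let $s$ be standard, with $H\le M=X_s$.

**Step 1: figures.** Add to $\mathcal L(H)$ all figures of type (M1). There are polynomially many.

Suppose that $s$ has type (M2). Any three of its summands are permuted cyclically by an isometry that fixes the others pointwise and is a commutator of two isometries swapping summands. This element lies in $M\cap\Delta$, and so in $H$. Hence $s$ is an orbit of $H\cap\Omega$ on subspaces of dimension at most 12. Add all such orbits that are figures.

Suppose that $s$ has type (M3). Let $K$ be generated by the elements $g\in H\cap\Delta$ with $\dim[V,g]\le2$. Such an element fixes every member of $s$, since moving one summand to another forces $\dim[V,g]\ge13$. Moreover, $K$ contains every long root element of $\Omega$ in $M$, and every element of $M\cap\Delta$ with $\dim[V,g]\le2$.

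In kind (F3), it follows that $K$ contains $\Omega(U)$ for each $U\in s$. The members of $s$ are then pairwise non-isomorphic irreducible $K$-modules, so $s$ is the set of all minimal submodules. In kinds (F1) and (F4), the group $K$ induces at least $\mathrm{SL}(U)$ on each member $U$. In kind (F2), it induces at least $\mathrm{SL}(U)$ on $U$ and $\mathrm{SL}(V/U')$ on $V/U'$. So in these kinds each member is a minimal or a maximal submodule.

A minimal submodule is generated by one vector, so we can list the minimal submodules, and dually the maximal ones. Add the set of all minimal submodules, and all sets of one or two minimal or maximal submodules, whenever they are figures.

**Step 2: quasisimple normal subgroups.** Let $R$ be the soluble radical of $H$. If $Y$ is a quasisimple normal subgroup of $H$, then $YR/R$ is a simple minimal normal subgroup of $H/R$, and $Y$ is the last term of the derived series of $YR$. We can therefore list all such $Y$. Add those that are cores. This accounts for $s=Y$ of type (M4) or (M5), provided that $Y\le H$.

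In type (M4), the group $Y$ is generated by long root elements or by 3-cycles. These lie in $\Delta$, and so $Y\le H$.

Suppose that $Y$ has type (M5) and that there is $g\in H\cap\Delta$. If $g$ centralised $Y$, then $[V,g]$ would be a non-zero $FY$-submodule. Its dimension would be at least $d/a\ge\sqrt d>24$, which is impossible. Thus $K_0=\langle M\cap\Delta\rangle$ is a normal subgroup of $M$ that does not centralise $Y$. By the three subgroups lemma, $[K_0,Y]$ is a non-central normal subgroup of $Y$. Hence $Y=[K_0,Y]\le K_0\le H$.

**Step 3: the remaining cores.** It remains to consider type (M6), and type (M5) with $H\cap\Delta=\varnothing$. By (1), we are finished unless
$$|H|\le n^{26}\quad\text{or}\quad H\cap\Delta=\varnothing.$$
Assume that one of these holds. By Lemma 2.5(b), the group $H\cap\Gamma$ is irreducible.

We next find a bounded generating set for $H$. Search for a subgroup $Y_0$ that is trivial, or quasisimple and normal in $H$, with $|H:Y_0|\le n^{26}$. Then search for six elements that generate $H$ modulo $Y_0Z$.

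If $H$ is maximal, then both searches succeed. Indeed, Lemma 2.5(b) and Step 1 show that the stabiliser of a standard figure meets $\Delta$. So a maximal $H$ has order at most $n^{26}$ or has type (M4) or (M5), and Proposition 1.4 supplies the six elements. If either search fails, we report that $H$ is not maximal. Otherwise Lemma 1.5 gives nine generators for $H$, and hence at most eighteen for $H\cap\Gamma$.

Apply Lemma 2.4 to $H\cap\Gamma$, taking $D$ to be each short core from Lemma 2.3. Add all resulting cores to $\mathcal L(H)$. This accounts for type (M6).

Finally, apply Lemma 2.4 to each group $\mathrm{GL}_a(E)$ with $E\supseteq F$ and $|E|^{a^2}\le n$. These groups are generated by three elements, so they are short. For each resulting $D\le\mathrm{GL}(V)$, consider every $FD$-submodule $V_0$ generated by two vectors. If $|\operatorname{Hom}_{FD}(V,V_0)|\le n^2$, test whether $1+x$ is a witness, for every $x$ in this space.

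Suppose that $s=Y$ has type (M5). The centraliser $D=\mathrm{GL}_a(E)\otimes1$ of $Y$ is normalised by $H\cap\Gamma$, so it has been found. A long root element $g$ of $Y$ commutes with $D$, and $[V,g]=E^a\otimes W_0$ with $\dim_EW_0\le2$. This submodule is generated by two vectors, and
$$|\operatorname{Hom}_{FD}(V,E^a\otimes W_0)|=|\operatorname{Hom}_E(W,W_0)|\le n^2.$$
So $g$ has been tested. If no witness was found, then all these elements lie in $H$. Hence $Y\le H$, and $Y$ was added in Step 2. ∎

### 2.4 The algorithm

**Corollary 2.7.** *In polynomial time we can decide whether a supplement is maximal, and list the conjugacy classes of maximal supplements.*

*Proof.* By Propositions 2.1 and 2.6, a supplement $H$ is maximal if and only if $\mathcal L(H)$ is returned and no $s\in\mathcal L(H)$ satisfies $H<X_s<X$. Lemma 2.2 tests this.

Take the stabilisers $X_{s\sigma}$, where $s$ runs over the list in Lemma 2.3 and $\sigma$ runs over representatives of the cosets $\sigma X$ in $\Sigma$. They meet every conjugacy class of maximal supplements. Retain those that are maximal supplements.

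By Proposition 2.6, if $M$ is a maximal supplement, then $\mathcal L(M)$ contains every standard $s$ with $X_s=M$. So $M$ and $M'$ are conjugate if and only if there are $X$-conjugate $s\in\mathcal L(M)$ and $s'\in\mathcal L(M')$ with $X_s=M$ and $X_{s'}=M'$. Use Lemma 2.2 to remove repetitions. ∎

## 3. Almost simple groups

In this section, we extend Corollary 2.7 to all almost simple groups. A *supplement* in a group $X$ with simple socle $T$ is a proper subgroup $H$ with $HT=X$.

For alternating groups we require the following result. The *basic* subgroups of $S_m$ are:

- the intransitive groups $S_a\times S_b$ with $a<b$;
- the imprimitive groups $S_a\wr S_b$ with $a,b\ge2$;
- the affine groups $\mathrm{AGL}_k(p)$;
- the diagonal groups $S^k.(\operatorname{Out}(S)\times S_k)$, with $S$ simple and $k\ge2$;
- the groups $S_a\wr S_k$ in product action, with $a\ge5$ and $k\ge2$.

Each group in the last three families is the normaliser in $S_m$ of its socle.

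**Proposition 3.1.** *Let $m\ge d_0$ and let $X$ be $A_m$ or $S_m$.*

*(a) [18] A maximal supplement is almost simple and primitive, or is $S_m$-conjugate to $W\cap X$ for a basic group $W$. Conversely, a supplement $W\cap X$ is maximal, provided that it is primitive when $W$ is.*

*(b) [21, 2] Let $H\le S_m$ be almost simple and primitive. Every overgroup of $H$ in $S_m$ is almost simple, unless $\operatorname{Soc}(H)=\mathrm{Sp}_4(q)$ with $q$ even and $m=q^4(q^2-1)^2/4$. In that case $H$ lies in a group $S_a\wr S_2$ in product action.*

**Theorem 3.2.** *Let $T\le S_n$ be simple and let $T\le X\le\operatorname{Aut}(T)$. In time polynomial in $n$, we can decide whether a supplement in $X$ is maximal, and list the conjugacy classes of maximal supplements.*

*Proof.* If $T$ is small, then so is $|X|$ polynomially bounded. By Proposition 1.4, we can list the subgroups generated by six elements and test maximality and conjugacy directly. If $T$ is classical and not small, apply Corollary 2.7.

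It remains to consider $X=A_m$ or $S_m$, with $d_0\le m\le n$. We treat the degrees in increasing order and store the lists obtained. It therefore suffices to give a polynomial-time procedure for degree $m$ that uses the lists for smaller degrees.

*Basic groups.* These can be constructed directly, using Lemma 1.5 for the diagonal groups. Proposition 3.1(a) says which ones yield maximal supplements. When $X=A_m$, the $S_m$-class of a maximal supplement $W\cap X$ splits into two classes precisely when $W\le A_m$.

If a supplement $H$ is intransitive or imprimitive, choose an orbit or a block system. Then $H$ is maximal precisely when it is the full stabiliser of this object and the corresponding group is basic.

Suppose that $H$ is primitive and not almost simple. It is maximal precisely when its socle is permutation isomorphic to that of a primitive basic group $W$, and $|H|=|W\cap X|$. The first condition can be read from the socle and its point stabiliser. The socle must be abelian; or $S^k$ with a full diagonal stabiliser; or $A_a^k$ with stabiliser a product of subgroups of index $a$ in the factors.

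*Conjugacy of almost simple groups.* Let $Y,Y'\le S_m$ be transitive simple groups. A permutation inducing a given isomorphism $Y\to Y'$ is determined by the image of one point. So Lemma 1.5 expresses the set of permutations conjugating $Y$ to $Y'$ as a union of polynomially many cosets of $Y'$. We can therefore compute $N_X(Y)$, and test almost simple primitive groups for conjugacy in $S_m$ or $A_m$.

*Construction of almost simple groups.* Run through the simple groups $S$ supplied by Lemma 1.5 for degree $m$, omitting $A_a$ for $a\ge m$. For each, run through the groups $K$ with $S\le K\le\operatorname{Aut}(S)$. There are polynomially many, since every subgroup of $\operatorname{Out}(S)$ has five generators.

The maximal supplements in $K$ are available from the cases already treated or from the stored lists. Let $K$ act on the cosets of each one of index $m$. This produces a list $\mathcal K$ containing, up to $S_m$-conjugacy, every almost simple primitive group of degree $m$ whose socle is not $A_m$. It also gives the maximal supplements in each member of $\mathcal K$.

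*Maximality of almost simple groups.* Let $H$ be an almost simple primitive supplement. It is not maximal if it is an exception in Proposition 3.1(b), or if $H\ne N_X(\operatorname{Soc}(H))$. Suppose that neither holds. We claim that $H$ is non-maximal if and only if it is $S_m$-conjugate to a maximal supplement in some $K\in\mathcal K$ with $K\le X$.

The condition is sufficient because $X$ is normal in $S_m$. Conversely, suppose that $H$ is not maximal, and let $K$ be a minimal overgroup of $H$ in $X$. Then $K$ is a primitive supplement, and it is almost simple by Proposition 3.1(b). If $H$ contained $\operatorname{Soc}(K)$, then $K$ would normalise $\operatorname{Soc}(H)$, which is impossible. So $H$ is a maximal supplement in $K$, proving the claim.

This condition can be tested in polynomial time. To list the almost simple primitive maximal supplements, apply the test to the members of $\mathcal K$ and their conjugates by a transposition, and remove repetitions. ∎

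## 4. Arbitrary permutation groups

In this section, we prove Theorem 1.1. The group theory underlying the reduction is due to Aschbacher and Scott [3], Gross and Kovács [10], and Kovács [15], and is also used in [5, 7]. We give the arguments in a form that yields polynomial bounds.

Compute a chief series $G=G_0>G_1>\dots>G_r=1$. For each proper subgroup $M$, there is a unique $i$ with $G_{i+1}\le M$ and $G_i\not\le M$. If $MG_i\ne G$, then $M$ is not maximal.

We may therefore work in $G/G_{i+1}$, which we rename $G$, with the minimal normal subgroup $N=G_i/G_{i+1}$. A *supplement* now means a proper subgroup $M$ with $MN=G$. Supplements are conjugate in $G$ if and only if they are conjugate under $N$. The overgroups of $M$ correspond to the $M$-invariant subgroups between $M\cap N$ and $N$.

### 4.1 Abelian chief factors

If $N$ is abelian, then every supplement is a complement and is maximal. Compute a presentation of $G/N$ on the images of elements $g_1,\dots,g_s$. The complements correspond bijectively to the tuples $(x_1,\dots,x_s)\in N^s$ such that the elements $g_jx_j$ satisfy the relators. These tuples form the solution set of a linear system over a prime field.

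The conjugacy classes are the cosets, within this solution set, of the space of coboundaries. Linear algebra therefore counts the complements and their classes in polynomial time, and lists the classes with polynomial delay.

### 4.2 Non-abelian chief factors

Let $N=T_1\times\dots\times T_k$, with the $T_i$ simple. Put $T=T_1$ and $A=N_G(T)$. Let $\alpha:A\to\operatorname{Aut}(T)$ be the conjugation action, and put $X=\alpha(A)$. The group $G$ acts transitively on the indices. A *minimal block* is one that is minimal among the blocks of size greater than one, allowing the whole index set.

Choose $t_1=1,t_2,\dots,t_k$ with $T^{t_i}=T_i$, and write $g[i]=t_igt_{ig}^{-1}\in A$. Then $(gh)[i]=g[i]\,h[ig]$. We will use the following observation.

> (†) Given $g\in G$ and $\tau_1,\dots,\tau_k\in T$, there is a unique $x\in N$ with $\alpha((gx)[i])=\alpha(g[i])\tau_i$ for all $i$. Its coordinate in $T_{ig}$ is $\tau_i^{t_{ig}}$.

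For a supplement $M$, put $D=M\cap N$ and $L=\alpha(M\cap A)$. Thus $LT=X$. There are three types:

- (G1) $T\not\le L$;
- (G2) $T\le L$ and $D\ne1$;
- (G3) $T\le L$ and $D=1$.

If $T\le L$, then every non-trivial $M$-invariant subgroup of $N$ projects onto each $T_i$. By Scott's lemma (see [3]), it is a direct product of full diagonal subgroups, one for each block of a $G$-invariant partition of the indices.

**Lemma 4.1.** *For each of these types, in polynomial time we can test maximality and list the conjugacy classes of maximal supplements.*

*Proof.* **Type (G1).** We claim that $M$ is maximal if and only if $L$ is maximal in $X$ and $|D|=|L\cap T|^k$.

For an $L$-invariant subgroup $B\le T$, the group $B^M$ generated by its $M$-conjugates is a direct product of $k$ conjugates of $B$. The projection of $D$ to $T$ lies in $L\cap T$, so $D\le(L\cap T)^M<N$. If $L<L'<X$, then $D<(L'\cap T)^M<N$. This proves necessity.

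Conversely, suppose that the two conditions hold, and let $D'$ be $M$-invariant with $D\le D'\le N$. The projection of $D'$ to $T$ is $L$-invariant and contains $L\cap T$, so it is $L\cap T$ or $T$. In the first case $D'=D$. In the second, $D'\cap T$ is normal in $T$ and non-trivial by Proposition 1.4, so $D'=N$. This proves the claim, and Theorem 3.2 tests it.

Given a maximal supplement $L$ in $X$, put $B=L\cap T$ and
$$M_L=\{g\in G:\alpha(g[i])\in L\text{ for all }i\}.$$
By (†), we can construct $M_L$, and it is a supplement meeting $N$ in $\prod_iB^{t_i}$. It induces $L$, so it is maximal by the claim.

If $M$ is any maximal supplement inducing $L$, then $D$ is $N$-conjugate to $\prod_iB^{t_i}$, because $X=LT$. Since $M=N_G(D)$, it is conjugate to $M_L$. Conjugating $M$ by $x\in N$ conjugates $L$ by the first coordinate of $x$. So the classes of type (G1) correspond bijectively to the classes of maximal supplements in $X$.

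**Type (G2).** The partition associated with $D$ can be read from its projections to the groups $T_u\times T_v$. The overgroups of $D$ in $N$ correspond to the refinements of this partition. Hence $M$ is maximal precisely when its blocks are minimal.

To list the classes, run through the at most $k$ minimal blocks $J$ containing 1, and choose $j\in J\setminus\{1\}$. A product $D$ of full diagonal subgroups over the translates of $J$ determines isomorphisms $\theta_{uv}:T_u\to T_v$ within each block, with $\theta_{uv}\theta_{vw}=\theta_{uw}$. Its $N$-class is determined by these isomorphisms modulo inner automorphisms.

If this class is $G$-invariant, then $\theta_{1g,jg}$ agrees with $g^{-1}\theta_{1j}g$ modulo inner automorphisms. Since $J$ is minimal, its translates are the connected components of the graph with edges $\{1g,jg\}$. So the class is determined by $\theta_{1j}$, and there are at most $|\operatorname{Out}(T)|$ possibilities.

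For each possibility, construct $D$ along a spanning forest. For each generator $g$ of $G$, compare the isomorphisms defining $D^g$ and $D$ to find $x\in N$ with $D^{gx}=D$, if one exists. Suppose that this succeeds for every generator. Since $N_N(D)=D$, the group $D$ and the elements $gx$ generate the maximal supplement $N_G(D)$. Each class arises exactly once.

**Type (G3).** Define $\phi_M:A\to\operatorname{Aut}(T)$ by $\phi_M(mx)=\alpha(m)$, for $m\in M\cap A$ and $x\in N$. Call a homomorphism $\phi:A\to\operatorname{Aut}(T)$ *admissible* if $N\le\ker\phi$, $T\le\phi(A)$, and $\phi(a)\in\alpha(a)T$ for all $a$. Then $\phi_M$ is admissible. Conversely, for admissible $\phi$, observation (†) constructs a complement
$$M_\phi=\{g\in G:\alpha(g[i])=\phi(g[i])\text{ for all }i\}$$
whose associated homomorphism is $\phi$.

Suppose that $\phi_M=\phi$. Choose $x_i\in N$ with $t_ix_i\in M$, and let $x\in N$ have the same $i$th coordinate as $x_i$, for every $i$. For $g\in M$, the elements $(xgx^{-1})[i]$ and $(t_ix_i)g(t_{ig}x_{ig})^{-1}$ have the same images under both $\alpha$ and $\phi$. The second lies in $M\cap A$, so $xMx^{-1}=M_\phi$. It follows that the classes of type (G3) correspond to the $T$-classes of admissible homomorphisms.

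By the Jordan–Hölder theorem, a homomorphism $A\to\operatorname{Aut}(T)$ whose image contains $T$ is the action of $A$ on a factor of a fixed chief series, transferred by an isomorphism from that factor to $T$. The factor is unique, since distinct non-abelian factors have distinct centralisers. Thus Lemma 1.5 lists the admissible classes in polynomial time.

We claim that $M$ is non-maximal if and only if $\phi=\phi_M$ extends to a subgroup $Q$ with $A<Q\le G$. Suppose that $N$ has a proper non-trivial $M$-invariant subgroup. It has a diagonal factor supported on a block $J\ni1$ with $|J|>1$. Let $Q$ be the stabiliser of $J$. The action of $M\cap Q\cong Q/N$ on this factor, identified with $T$ by projection, extends $\phi$.

Conversely, let $\psi$ extend $\phi$ to $Q$, and let $u$ run through representatives of the right cosets of $M\cap A$ in $M\cap Q$. Then
$$\Big\{\prod_u\big(\tau\,\psi(u)^{-1}\big)^u:\tau\in T\Big\},$$
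where $\tau\,\psi(u)^{-1}$ denotes the image of $\tau$ under the automorphism $\psi(u)^{-1}$, is a diagonal subgroup. It is independent of the representatives and invariant under $M\cap Q$. Its $M$-conjugates generate a proper non-trivial subgroup of $N$. This proves the claim.

It suffices to consider the stabilisers $Q$ of minimal blocks. The map $\phi$ extends to $Q$ precisely when some factor $U/U'\cong T$ of a chief series of $Q$ satisfies $C_A(U/U')=\ker\phi$. Necessity follows from the Jordan–Hölder theorem as above.

For sufficiency, let $\psi:Q\to\operatorname{Aut}(T)$ be the action on such a factor. Then $\psi(a)\mapsto\phi(a)$ is an isomorphism $\psi(A)\to\phi(A)$. Since $\operatorname{Out}(T)$ is soluble, both groups contain $T$ and the isomorphism preserves $T$. It is therefore conjugation by an element of $\operatorname{Aut}(T)$, and a conjugate of $\psi$ extends $\phi$. Proposition 1.3(b) tests this condition. ∎

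### 4.3 The algorithm

*Proof of Theorem 1.1.* For (a), find the chief factor associated with the given subgroup and check that the subgroup supplements it. Then apply Section 4.1 or Lemma 4.1.

For (b) and (c), process the chief factors in turn. Each non-abelian factor contributes a list of classes computed in polynomial time. Each abelian factor contributes the classes described in Section 4.1. No class arises from two factors. A maximal subgroup $M$ has one conjugate if it is normal, and $|G:M|$ otherwise. This proves (c), and the assertion in (b) about classes.

To list the conjugates of a non-normal $M$, perform a breadth-first search of the cosets $Mg$, stored by canonical representatives. Output $M^g$ when $Mg$ is removed from the queue. This has polynomial delay. ∎

## 5. Regular Rees 0-matrix semigroups

In this section, we prove Theorem 1.2. The non-zero elements of $R=\mathscr M^0[I,G,\Lambda;P]$ are the triples $(i,g,\lambda)$. The product $(i,g,\lambda)(j,h,\mu)$ is $(i,gp_{\lambda j}h,\mu)$ if $p_{\lambda j}\ne0$, and is 0 otherwise. The *Graham–Houghton graph* has vertex set $I\cup\Lambda$, with $i$ adjacent to $\lambda$ when $p_{\lambda i}\ne0$. Regularity means that no vertex is isolated.

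In polynomial time, $P$ can be normalised so that its entries on a spanning forest equal 1. Let $G_1,\dots,G_c$ be the groups generated by the entries in the connected components. These are, up to isomorphism, the maximal subgroups of the non-zero part of the idempotent-generated subsemigroup.

**Proposition 5.1** ([6, Proposition 1.5 and Section 2.2]). *The maximal subsemigroups of $R$ are the following.*

*(i) The set $\{0\}$ if $|R|=2$, and $R\setminus\{0\}$ if $P$ has no zero entry.*

*(ii) The sets obtained by deleting all triples with a given index, provided that deleting this vertex leaves no isolated vertex.*

*(iii) For each maximal independent set meeting both $I$ and $\Lambda$, the set consisting of 0 and all triples with at least one index in that independent set.*

*(iv) Those meeting every $\mathscr H$-class. They correspond bijectively, with explicit generators, to the tuples $(K,Kg_2,\dots,Kg_c)$, where $K$ is maximal in $G$, $G_1\le K$, and $G_k\le K^{g_k}$ for $k\ge2$.*

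*Proof of Theorem 1.2.* (a) Let $U$ be the subsemigroup generated by the given elements. Whether $0\in U$ is decided by inspecting the generators and their pairwise products.

Form a digraph on $I\cup\Lambda$. It has an arc $i\to\lambda$ labelled $g$ for each generator $(i,g,\lambda)$, and an arc $\lambda\to i$ labelled $p_{\lambda i}$ for each non-zero entry. Then $(i,g,\lambda)\in U$ precisely when $g$ is the product of the labels along a walk from $i$ to $\lambda$. So we can determine which $\mathscr H$-classes meet $U$.

The labels of closed walks at $i$ form a subgroup $K_i$ of $G$. Choose the label $a_v$ of a path from $i$ to each $v$ in its strong component. Then $K_i$ is generated by the elements $a_v\ell a_w^{-1}$, where $v\to w$ is an arc of that component with label $\ell$. Thus $K_i$ can be computed.

Suppose that $U$ misses a non-zero $\mathscr H$-class. Apart from the case $|R|=2$, it can be maximal only if the classes it meets form a subsemigroup $M$ of type (ii) or (iii), which is easy to check. For every first coordinate $i$ occurring in $M$, there is a group $\mathscr H$-class in $M$ with that coordinate. Hence $U=M$ if and only if $K_i=G$ for all these $i$.

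Suppose that $U$ meets every non-zero $\mathscr H$-class. The digraph is then strongly connected. Fix $i$ and $\lambda$ with $p_{\lambda i}\ne0$. A subsemigroup containing $U\cup\{0\}$ is determined by its group of closed walks at $i$. Every subgroup $K\ge K_i$ occurs, by adjoining the elements $(i,xp_{\lambda i}^{-1},\lambda)$ for $x\in K$. So $U$ is maximal precisely when either $0\notin U$ and $K_i=G$, or $0\in U$ and $K_i$ is maximal in $G$. Apply Theorem 1.1(a).

(b) Types (i) and (ii) are immediate, and maximal independent sets can be listed with polynomial delay [25]. Generators for these subsemigroups consist of one element from each of their $\mathscr H$-classes and generators for each group $\mathscr H$-class. By hypothesis every $G_k$ is trivial, so every tuple of cosets occurs in (iv). List the groups $K$ by Theorem 1.1(b), and their cosets as in Section 4.3.

(c) The problem is in NP by (a). We reduce from 3-PARTITION, which is NP-complete with its input in unary [8]. An instance consists of integers $s_1,\dots,s_{3b}$ with sum $ab$ and $a/4<s_j<a/2$. The question is whether they can be divided into $b$ collections of sum $a$. We may assume that $b\ge2$.

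Put $n=ab$ and
$$G=S_n,\qquad G_1=S_a\wr S_b,\qquad G_2=S_{s_1}\times\dots\times S_{s_{3b}}.$$
Let $P$ be block diagonal, with two blocks of the form
$$\begin{pmatrix}1&1&\cdots&1\\1&h_1&\cdots&h_r\end{pmatrix},$$
where the $h_j$ generate $G_1$ in the first block and $G_2$ in the second. This matrix is normalised and $|\Lambda|=4$. Since $G_1$ is maximal in $S_n$, a subsemigroup of type (iv) exists precisely when $G_2$ preserves a partition into $b$ blocks of size $a$.

A transposition preserves such a partition only if the points it swaps lie in one block. So $G_2$ preserves the partition precisely when each of its orbits lies in one block. Such a partition exists if and only if the instance has a solution.

If the instance has no solution, then $R$ has at most $|I|+|\Lambda|+2$ maximal subsemigroups. Run a supposed output-polynomial algorithm for the time allowed for this many outputs. If it finishes, check whether an output meets every $\mathscr H$-class. If it does not finish, the instance has a solution. This decides 3-PARTITION in polynomial time. ∎

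## 6. Remarks on performance

The exponents in Section 2 are very large. We have not tried to reduce them, and the algorithms have not been implemented. The simple group recognition on which they rest has recently been used, in a similar way, to compute minimal faithful permutation representations [16].

In the experiments of [6], finding maximal subsemigroups usually took about as long as finding the Green's structure. Theorem 1.2(c) shows that, unless P = NP, this cannot hold in the worst case, even allowing for the size of the output. By Theorem 1.1, finding the maximal subgroups is not the obstruction. The hard step is deciding which of them contain conjugates of several given subgroups.
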